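\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Wpi}{{}^W\!\varpi_1}
\newcommand{\spi}{{}^s\varpi_1}
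\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Weight decompositions on \'etale fundamental groups\\ beyond Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a connected normal variety over an algebraically closed field, and let $\ell$ be any prime invertible in that field. We show that the whole pro-$\Q_\ell$-algebraic completion of $\pi_1(X,x)$ has a canonical weight filtration. This filtration is split by a weight decomposition which can be chosen functorially, for all $X$ at once. Over $\bar\F_p$ it extends the decomposition which Pridham obtained on the quotient detected by Weil representations. For non-normal varieties we find the largest quotient to which the decomposition extends. We also give sharp bounds, in terms of local monodromy, for the weights of the generators and relations of the pro-unipotent radical, and show that equivariant relations of bracket length four do not always suffice for smooth varieties.
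\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a connected variety over an algebraically closed field $k$, let $x\in X(k)$, and let $\ell$ be a prime invertible in $k$. Write $\varpi_1(X,x)$ for the pro-$\Q_\ell$-algebraic completion of the \'etale fundamental group. Its representations are all the $\ell$-adic local systems on $X$. When $k=\bar\F_p$, it has a largest quotient
\[
\varpi_1(X,x)\longrightarrow \Wpi(X,x)
\]
on which Frobenius acts algebraically. Pridham \cite[Theorem 1.17]{Pr1} proved that this quotient is mixed of non-positive weight if $X$ is smooth or proper. An irreducible local system is a representation of $\Wpi$ only if its Frobenius orbit is finite. On a curve of positive genus, this excludes all but countably many of the uncountably many irreducible local systems.

We show that the weights live on the whole group. \emph{For every $k$ and every $\ell$ invertible in $k$, there is an action of $\Gm$ on the functor
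\[
(X,x)\longmapsto\varpi_1(X,x)
\]
on pointed connected normal varieties, proper or not. Its weights are non-positive, and its fixed group is a Levi subgroup. It splits a canonical filtration $W$, and over $\bar\F_p$ it induces the Frobenius weight decomposition on $\Wpi$} (Theorem \ref{main}). For arbitrary varieties, the action extends to the quotient $\spi$ whose irreducible representations are those with semisimple pullback to the normalisation, and to no larger quotient (Theorem \ref{singular}). This quotient maps onto $\Wpi$, so the singular proper case of \cite{Pr1} is also included.

Frobenius eigenvalues make no sense for a general local system, so $W$ needs another definition. In Section \ref{filt} we define it using only curves in $X$ and their local monodromy, and we check that it gives the Frobenius weights on Weil representations.

In Section \ref{pass} we prove that a large class of statements pass from Weil representations to all representations. This rests on the Zariski density of Weil representations in Frobenius-stable families, which we deduce from de Jong's conjecture. Gaitsgory \cite{Ga2} treated that conjecture for odd $\ell$. We include a proof for all $\ell$, based on the geometric Langlands correspondence with coefficients of characteristic zero.

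In Section \ref{struct} we construct the decomposition and study the pro-unipotent radical. Let $\nu(V)+1$ be the size of the largest Jordan block of local monodromy on an irreducible local system $V$. Generators of type $V$ have weights at least $-2-\nu(V)$, and relations of type $V$ have weights at least $-4-\nu(V)$ (Theorem \ref{bounds}). Both bounds are attained for every value of $\nu$. Thus relations of type $V$ have bracket length at most $4+\nu(V)$. The bound four stated for smooth varieties in \cite[Corollary 2.16]{Pr1} overlooks unipotent local monodromy, and Example \ref{five} shows that it fails for equivariant presentations.

The results of \cite{Pr1} were extended to homotopy types in \cite{Pr2}, again for Weil coefficients. Unipotent completions over general fields are treated in \cite{HW}, and normal complex varieties in \cite{ADH}. Over $\mathbb C$, analytic methods give weights at variations of Hodge structure \cite{Ha1} and at more general semisimple local systems \cite{Pr3,BBT}. Those methods do not apply in characteristic $p$. The idea of reaching all local systems through de Jong's conjecture is Drinfeld's \cite{Dri}. Esnault and Kerz \cite{EK} proposed its use in characteristic $p$. Proposition \ref{dense} is a form of their Strong Conjecture, and its outline follows their treatment of the full deformation space of a residually irreducible representation on a curve.

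\section{The weight filtration on the pro-algebraic fundamental group}\label{filt}

\subsection{Path algebras}

Varieties are reduced, separated and of finite type over $k$, and points are $k$-points. Local systems are continuous finite-dimensional representations of the \'etale fundamental groupoid over $\Lambda:=\bar\Q_\ell$. A \emph{curve in $X$} is a morphism $C\to X$ from a smooth connected curve. Its \emph{punctures} are the points of $\bar C\setminus C$, where $\bar C$ is the smooth compactification. Powers of ideals in topological algebras are always closed.

\begin{definition}
For a local system $\bV$ on a connected variety $X$, let $B_\bV(a,b)\subset\Hom(\bV_a,\bV_b)$ be the span of the \'etale paths from $a$ to $b$. We call such a family $B=B_\bV$, with its composition, a \emph{path algebra} of $X$. For a connected variety $Y\to X$, write $B_Y\subset B$ for the span of the paths in $Y$. Let $E(X)$ be the inverse limit of all path algebras of $X$.
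\end{definition}

Thus $E(X)(x,x)$ is dual to the coordinate ring $O(\varpi_1(X,x))\otimes\Lambda$, and paths are grouplike for its coproduct. Ideals of $B$ correspond to ideals of $B(x,x)$, and we often omit base points. For a semisimple local system $V$, put
\[
J_V=\ker(E(X)\to B_V),\qquad E_{V,m}=E(X)/J_V^m,\qquad E_V=\varprojlim_m E_{V,m}.
\]

Given a connected finite \'etale Galois cover $X'\to X$, let $\Gamma$ be the quotient of $\pi_1(X)$ by the kernel of the map from $\pi_1(X')$ to its maximal pro-$\ell$ quotient. We call $\Gamma$ an \emph{admissible quotient}. It is topologically finitely generated, because $H^1(X',\F_\ell)$ is finite. Every local system factors through some $\Gamma$, and those factoring through a given $\Gamma$ are closed under extensions.

If $X$ is normal, some curve $C$ in $X$ has $\pi_1(C)\to\Gamma$ surjective. Indeed, the Frattini subgroup of $\Gamma$ is open, so it suffices that a certain finite cover stay connected over $C$. This follows from Bertini's theorem \cite[6.3]{Jou} on a smooth affine open subset of $X$.

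\begin{lemma}\label{finite}
Let $A$ be a complete noetherian local ring with finite residue field, and $\cJ\subset A[[\Gamma]]$ a closed two-sided ideal. If $A[[\Gamma]]/\cJ$ is a finite $A$-module, then so is $A[[\Gamma]]/\cJ^m$ for every $m$.
\end{lemma}
\begin{proof}
Let $D\subset A[[\Gamma]]$ be a dense finitely generated $A$-subalgebra, and put $I=D\cap\cJ$. The algebra $D/I$ is finite over $A$, hence finitely presented, so $I$ is finitely generated as a two-sided ideal. Each $I^i/I^{i+1}$ is then a finitely generated $D/I$-bimodule, so $D/I^m$ is finite over $A$. Its image in $A[[\Gamma]]/\cJ^m$ is compact and dense.
\end{proof}

Taking for $A$ the integers of a field of definition of $V$, we see that $E_{V,m}$ is finite-dimensional. The $E_{V,m}$ are therefore path algebras. Those with $V$ defined over $\Q_\ell$ are cofinal.

Let $C$ be a curve in $X$, and $I_s\subset\pi_1(C,c)$ an inertia group at a puncture $s$. An open subgroup of $I_s$ maps to $B_C(c,c)$ by $\sigma\mapsto\exp(t_\ell(\sigma)\Theta)$ for some $\Theta$, where $t_\ell:I_s\to\Z_\ell(1)\cong\Z_\ell$ is the tame character. We call the nilpotent part $N$ of $\Theta$ the \emph{local monodromy} at $s$. It is defined up to scaling and conjugation by $\pi_1(C,c)$.

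\begin{definition}
A \emph{raising element} for $N$ is an element $e\in B_C(c,c)$ such that $h:=[e,N]$ satisfies
\[
[h,e]=2e,\qquad [h,N]+2N\in\rad B_C .
\]
Given $e$, let $N_j$ be the component of $N$ in the generalised $j$-eigenspace of $\ad h$.
\end{definition}

Modulo the radical, $(e,h,N)$ is an $\mathfrak{sl}_2$-triple, possibly zero. So only integers $j$ with $|j|<\dim B_C$ occur, and $N_j\in\rad B_C$ for $j\ge0$.

\begin{lemma}\label{slice}
Put $J=\rad B_C$. There are a Wedderburn decomposition $B_C=S\oplus J$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $S$ with $N-f\in J$ and $[e,N-f]=0$. In particular, $e$ is a raising element, $N=f+\sum_{j\geq0}N_j$, and these $N_j$ are highest weight vectors.
\end{lemma}
\begin{proof}
Choose any $S$, let $f$ be the component of $N$ in $S$, and complete it to a triple by the Jacobson--Morozov theorem. Each $J^i$ is the direct sum of $[f,J^i]$ and $J^i\cap\ker\ad e$. Suppose that $N-f\in[f,y]+(J\cap\ker\ad e)$ with $y\in J^i$. Conjugating $N$ by $1+y$ gives the same statement with $i+1$ in place of $i$. Since $J$ is nilpotent, a conjugate of $N$ by $1+J$ has the required form. Now conjugate $S$ and the triple in the opposite direction.
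\end{proof}

\begin{definition}\label{defW}
Let $X$ be normal, $B$ a path algebra of $X$, and $\cC$ a set of curves in $X$. Define $W^\cC$ to be the smallest increasing filtration of the spaces $B(a,b)$ with $W_0^\cC=B$ and $W^\cC_vW^\cC_w\subset W^\cC_{v+w}$ such that, for every $C\in\cC$:
\begin{enumerate}
\item $\rad B_C\subset W^\cC_{-1}$;
\item $N_j\in W^\cC_{-j-2}$ for every puncture of $C$, every raising element and every $j\geq0$.
\end{enumerate}
The \emph{weight filtration} $W$ is obtained by taking all curves. Put $W_wE(X)=\varprojlim W_wB$.
\end{definition}

A surjection $B'_C\to B_C$ preserves radicals, local monodromy and raising elements. Hence $W$ is preserved by transition maps and by morphisms of varieties. It is also invariant under $\mathrm{Gal}(\Lambda/\Q_\ell)$, so it is defined over $\Q_\ell$. Condition (2) is modelled on the relative monodromy filtration \cite[1.6.13]{Del} and on Deligne's $\mathfrak{sl}_2$-splitting of it. At this stage we do not even know that $W_{-1}\ne B$.

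\subsection{Weil actions}

In this subsection $k=\bar\F_p$. Any finite collection of varieties, maps and points is defined over some $\F_q$, which we enlarge freely. The geometric Frobenius $F$ acts on each $E(X)(a,b)$. We call a path algebra \emph{Weil} if this action descends to it for some $q$. We call a semisimple $V$ \emph{Weil} if its isomorphism class is fixed by $F$ for some $q$. The $E_{V,m}$ with $V$ Weil are cofinal among Weil path algebras, and their limit is dual to $O(\Wpi)\otimes\Lambda$.

Fix $\iota:\Lambda\cong\mathbb C$, and give an eigenvalue $\alpha$ of $F$ the weight $2\log_q|\iota\alpha|$. Generalised eigenspaces define the \emph{Frobenius grading} of a Weil path algebra. It is compatible with composition, coproducts and morphisms of varieties. Let $W^F_w$ be the sum of the pieces of weight at most $w$. We use the following results.
\begin{itemize}
\item[(L)] An irreducible Weil local system on a smooth curve has a Frobenius structure which is pure of weight $0$ \cite[VII.6]{Laf}.
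\item[(D1)] If $P$ is lisse and pure of weight $v$ on $j:C\hookrightarrow\bar C$, then $H^1(\bar C,j_*P)$ is pure of weight $v+1$ \cite[3.2.3]{Del}.
\item[(D2)] For such $P$, inertia at a puncture is quasi-unipotent, and a local Frobenius has weight $v+i$ on the $i$th graded piece of the monodromy filtration \cite[1.8.4]{Del}.
\item[(D3)] On a proper variety, $H^i$ of a mixed sheaf of weights $\le v$ has weights $\leq v+i$ \cite[3.3.4]{Del}.
\end{itemize}

\begin{proposition}\label{weil}
Let $B$ be a Weil path algebra of a normal variety $X$, and let $\cC$ contain a curve $C$ with $B_C=B$. Then $W^\cC=W=W^F$, the weights of $B$ are integers $\le0$, and $W_{-1}=\rad B$.
\end{proposition}
\begin{proof}
In the first three steps, $X=C$ and $\cC$ consists of the identity map. Put $J=\rad B$ and $S=B/J$. Then $S(a,b)=\prod_i\Hom(V_{i,a},V_{i,b})$ for certain irreducible Weil local systems $V_i$, so $S$ has weight $0$ by (L).

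\emph{Step 1.} Let $P\neq0$ be an $F$-stable quotient bimodule of $(J/J^2)(c,c)$ with a single weight $v$. We claim:
\begin{equation}\label{dich}
\text{either $v=-1$, or $v=-j-2$ for some $N_j$ with $j\ge0$ and non-zero image in $P$.}
\end{equation}
Under conjugation, $P$ is a lisse Weil sheaf with stalks $S(c,a)\otimes_SP\otimes_SS(a,c)$, so it is pure of weight $v$. Let $B'$ be the quotient of $B$ which is an extension of $S$ by $P$. A Wedderburn splitting of $B'$ gives a cocycle $\gamma\mapsto\gamma\bar\gamma^{-1}-1$, where $\bar\gamma$ is the component of $\gamma$ in $S$. Splittings are conjugate under $1+P$, so its class $\xi\in H^1(C,P)$ is independent of the splitting, and hence is $F$-invariant. It is non-zero because paths span $B'$.

If $v\neq-1$, then (D1) shows that $\xi\notin H^1(\bar C,j_*P)$. So for some puncture $s$ it has non-zero image in
\[
H^1(I_s,P)\subset (P/[N,P])(-1).
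\]
Using the splitting of Lemma \ref{slice}, this image is the class of $N-f=\sum_{j\geq0}N_j$. Take the largest $j$ with $N_j\ne0$ in $P$. It gives a non-zero Frobenius-invariant vector in the $j$th graded piece for the monodromy filtration. That piece has weight $v+j+2$ by (D2), which proves \eqref{dich}.

Hence $J/J^2$ has integer weights $\le-1$. Since $J^i/J^{i+1}$ is a quotient of $(J/J^2)^{\otimes i}$, and $S(a,b)$ has weight $0$, we get $B=W_0^F$ and $J=W^F_{-1}$ at all pairs of points. In particular $W^F$ is a filtration by ideals, and $\gr_w:=\gr_w^{W^F}B$ is a pure sheaf of weight $w$ under conjugation.

\emph{Step 2: $W^\cC\subset W^F$.} Let $e$ be any raising element at a puncture. A local Frobenius acts on $B(c,c)$ as an algebra automorphism. Let $M_i$ be the sum of its generalised eigenspaces of weight $\le i$. Then $M$ is multiplicative and $N\in M_{-2}$. On $\gr_w$, the elements $(e,h,N)$ act by commutators as an $\mathfrak{sl}_2$-triple. By (D2),
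\begin{equation}\label{M}
M_i\gr_w=\text{the sum of the $j$-eigenspaces of $\ad h$ with } j\leq i-w .
\end{equation}

We show that $e\in M_2$. By \eqref{M} with $w=0$, we have $e\in M_2+W^F_{-1}$. Suppose that $e=e'+y$ with $e'\in M_2$, $y\in W^F_w$ and $w\le-1$. The element $[[e',N],e']-2e'$ lies in $M_2$, while $[[e,N],e]-2e=0$. Subtracting, and noting that $[[y,N],y]\in W^F_{w-1}$, we obtain
\[
(\ad e\,\ad N+\ad h-2)\,\bar y\in M_2\gr_w .
\]
This operator preserves the eigenspaces of $\ad h$. It is invertible on those with $j>2$, because $\ad e\,\ad N$ has non-negative eigenvalues. By \eqref{M}, it is invertible on $\gr_w/M_2\gr_w$. So $\bar y\in M_2\gr_w$ and $e\in M_2+W^F_{w-1}$. By induction, $e\in M_2$.

It follows that $h\in M_0$. Thus $\ad h$ preserves $M_{-2}$, and $N_j\in M_{-2}$. If $N_j\in W^F_w\setminus W^F_{w-1}$, then \eqref{M} gives $j\le-2-w$. Hence $N_j\in W^F_{-j-2}$, as required.

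\emph{Step 3: $W^F\subset W^\cC$.} Frobenius permutes the inertia groups, so it preserves $W^\cC$. For $w\leq-1$, divide $J/J^2$ by the image of $W^\cC_w$. By \eqref{dich}, the quotient has no summand of weight $\le w$. So $W^\cC_w$ maps onto $W_w^F(J/J^2)$. Multiplying, we see that $W^\cC_w\cap J^i$ maps onto $W^F_w(J^i/J^{i+1})$ for all $i\ge1$. With Step 2 and the nilpotence of $J$, this gives $W^\cC=W^F$.

\emph{Step 4.} Now let $X$ be general. Any two points are joined by a chain of curves. So by Step 1 they are joined by a path which lies in $W_0^F$ together with its inverse. As $B_C=B$ for one curve, $B=W_0^F$ and $\rad B=W_{-1}^F$ at all pairs of points. Step 2, applied to every curve, gives $W\subset W^F$. Step 3, applied to $C$, gives $W^F\subset W^\cC$.
\end{proof}

\section{From Weil representations to all representations}\label{pass}

\subsection{Coefficients of characteristic $\ell$}

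\begin{lemma}\label{trace}
Let $S$ be a regular local ring, flat over $\Z_\ell$, with $S/\ell$ non-zero and regular. Let $\phi$ be an automorphism of $S$ acting trivially on the residue field $K$. For a finite $S$-module $M$ with a $\phi$-semilinear automorphism, put
\[
\tau(M)=\sum_i(-1)^i\tr\big(\phi\mid\Tor_i^S(M,K)\big)\in K .
\]
Then $\tau$ is additive in exact sequences, and $\tau(M)$ depends only on $M[1/\ell]$.
\end{lemma}
\begin{proof}
Additivity is clear. Any two stable lattices in $M[1/\ell]$ are commensurable, so it suffices to show that $\tau(M)=0$ when $\ell M=0$. In that case there is an equivariant spectral sequence
\[
\Tor_i^{S/\ell}\big(M,\Tor_j^S(S/\ell,K)\big)\Longrightarrow\Tor^S_{i+j}(M,K).
\]
It has finitely many non-zero terms, as $S/\ell$ is regular. The inner group is $K$ with trivial action for $j=0,1$, and is zero otherwise. So the two rows cancel.
\end{proof}

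The next statement is de Jong's conjecture \cite[Conjecture 2.3]{dJ2}. For odd $\ell$, see \cite{Ga2}.

\begin{theorem}\label{dejong}
Let $X_0$ be a geometrically connected normal variety over $\F_q$, and let $\F$ be a finite field of characteristic $\ell\nmid q$. Every continuous $\rho:\pi_1(X_0)\to\GL_n(\F((t)))$ has finite image on the geometric fundamental group.
\end{theorem}
\begin{proof}
Put $K=\F((t))$. By \cite[\S2, Theorem 2.17]{dJ2}, we may assume that $X_0=C_0$ is a smooth projective curve, and that $\rho$ is absolutely irreducible on $C=C_0\otimes\bar\F_q$. After extending $K$ and twisting, class field theory lets us assume that $\det\rho$ has finite order. We may assume that $n>1$, so that $C$ has genus $g>1$. We may also assume that $\rho$ takes values in $\GL_n(\F[[t]])$, that $q$ is a square, and that the Witt ring $\cO=W(\F)$ contains the $p$th roots of unity.

\emph{Step 1: an automorphic function.} Let $\mathcal H$ be the polynomial ring over $\cO$ on the coefficients of one monic polynomial of degree $n$ for each closed point of $C_0$, with the constant terms inverted. The characteristic polynomials of Frobenius elements under $\rho$ define $\chi:\mathcal H\to K$.

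The construction of Shalika and Piatetski-Shapiro \cite[\S2]{FGKV} is given by finite sums of products of Schur polynomials. It therefore defines a function $\Phi(\cM,s)\in\mathcal H$, where $\cM$ is a bundle of rank $n$ on $C_0$ and $s:\Omega^{\otimes(n-1)}\dashrightarrow\cM$ is a non-zero rational map. This function is cuspidal and has first Whittaker coefficient $1$. It is a Hecke eigenfunction, and its eigenvalues are the generators of $\mathcal H$, up to signs and powers of $q$.

As in \cite[\S4]{dJ2}, it suffices to show that $\chi\Phi(\cM,s)$ is independent of $s$. Indeed, $\chi\Phi$ is then a non-zero cusp form with central character of finite order. Cusp forms vanish on very unstable bundles, and the other bundles are finite in number up to twist. So the cusp forms with this central character form a finite-dimensional space, which is defined over $\F$ together with its Hecke operators. The values $\tr\rho(\mathrm{Frob}_y)$ are therefore algebraic over $\F$, and so lie in $\F$. By the theorems of Chebotarev and Burnside, $\rho$ has finite image.

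Twisting by a divisor multiplies $\Phi$ by a unit independent of $s$. So we need only compare linearly independent regular sections $s_1,s_2$ of a sufficiently positive $\cM$.

\emph{Step 2: its geometric form.} Put $U=\Hom(\Omega^{\otimes(n-1)},\cM)\setminus\{0\}$. To a local system $P$ of rank $n$ on $C$, Laumon's construction \cite[\S3.1]{FGV} attaches a complex on $U$,
\begin{equation}\label{laumon}
\cF_P=R\mu_!(\alpha^*\mathcal L_P\otimes\mathcal I),\qquad
\mathcal L_P=\big(R\mathrm{pr}_{1*}(\mathcal K\otimes P^{\boxtimes d})\big)^{S_d}.
\end{equation}
Here $\mu:Q\to U$ is of finite type, $\mathcal I$ is an Artin--Schreier sheaf on $Q$, and $\alpha$ maps $Q$ to the stack $\mathcal T$ of torsion sheaves of a certain length $d$. The complex $\mathcal K$ on $\mathcal T\times C^d$ is the direct image of the constant sheaf on the stack of complete flags of torsion sheaves, with its Springer action of $S_d$ \cite[\S3]{Lau}. All of these are defined over $\F_q$ and are independent of $P$. We ignore shifts and Tate twists depending only on $d$, and use two results.
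\begin{itemize}
\item[(G1)] If $P$ is irreducible and $\cM$ is sufficiently positive in terms of $g$ and $n$, then $\cF_P$ is constant on $U$. This is the descent theorem of \cite[\S6]{FGV}, whose hypothesis is proved in \cite{Ga1}. It needs no Frobenius structure on $P$.
\item[(G2)] The stalks of $\mathcal L_P$ are sums of tensor products of Schur functors of stalks of $P$, with multiplicity spaces independent of $P$. So their Frobenius traces are given by universal elements of $\mathcal H$. The sum of these over the $\F_q$-points of $\mu^{-1}(s)$, weighted by the trace of $\mathcal I$, is $\Phi(\cM,s)$ \cite[\S\S3--5]{FGKV}. The proof there is local and applies to arbitrary conjugacy classes at the closed points, so this is an identity in $\mathcal H$.
\end{itemize}

\emph{Step 3: a family in mixed characteristic.} Let $\cR^\square$ be the universal framed deformation ring over $\cO$ of the residual representation $\bar\rho|_{\pi_1(C)}$. Put $\cR=\cR^\square[[t]]$, with universal representation $\rho^u$ and local system $\mathcal P$. Let $\fp$ be the kernel of the $\cO[[t]]$-algebra map $\cR\to\F[[t]]$ classifying $\rho$.

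Choose a Frobenius element $F\in\pi_1(C_0)$ and a lift $z\in\GL_n(\cO[[t]])$ of $\rho(F)$. The formula
\[
\phi(\rho^u(\gamma))=z^{-1}\rho^u(F\gamma F^{-1})z
\]
defines an $\cO[[t]]$-automorphism $\phi$ of $\cR$ which preserves $\fp$ and is trivial on $\cR/\fp$. The map $z\circ\phi$ is a semilinear Frobenius structure on $\mathcal P$, and it reduces to $\rho$ modulo $\fp$.

The ring $S=\cR_\fp$ satisfies the hypotheses of Lemma \ref{trace}. To see this, lift $C$ to characteristic zero. Specialisation is surjective on $\pi_1$, and is bijective on the pro-$\ell$ fundamental group of the cover trivialising $\bar\rho$. So $\cR$ is a completed local ring of $Z\times\mathbb A^1$, where $Z$ is the fibre over $1$ of the product of commutators $\GL_n^{2g}\to\SL_n$ over $\cO$. At a point of $Z$, the annihilator in $\mathfrak{gl}_n$ of the image of the differential is the centraliser of the representation. Hence the absolutely irreducible locus of $Z$ is smooth over $\cO$. By excellence, $S$ is flat over $\cO$ and $S/\ell$ is regular.

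\emph{Step 4: comparison of traces.} Apply \eqref{laumon} to $\mathcal P$, inverting $\ell$ before taking $S_d$-invariants. The resulting complexes $\mathcal L_{\mathcal P}$ and $\cF_{\mathcal P}$ are Frobenius-stable summands of constructible $\cR$-adic complexes of finite Tor-dimension with $\ell$ inverted. Their cohomology sheaves therefore have Frobenius-stable constructible lattices. By Lemma \ref{trace}, $\tau$ is defined on their stalks and cohomology groups after localising at $\fp$.

For a constructible $\cR$-sheaf $\mathcal G$ with semilinear Frobenius structure on a variety $Y$ defined over $\F_q$, we have
\[
\tau(R\Gamma_c(Y,\mathcal G))=\sum_{y\in Y(\F_q)}\tau(\mathcal G_y).
\]
Indeed, $R\Gamma_c$ commutes with $\otimes^L_\cR\F[[t]]$, and all but finitely many cohomology sheaves of $\mathcal G\otimes_\cR^L\F[[t]]$ are $t$-torsion. The formula thus reduces to the trace formula for torsion-free $\F[[t]]$-sheaves, which is the limit of the trace formulas over $\F[t]/t^j$ \cite[Rapport, 4.10]{SGA4h}.

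On a free module, $\tau$ is the ordinary trace modulo $\fp$. Since Schur functors of free modules have free integral forms, (G2) now gives
\[
\tau(\cF_{\mathcal P,s})=\chi\Phi(\cM,s).
\]

Let $\mathbb A^1\subset U$ be the line through $s_1$ and $s_2$. The restrictions $R\Gamma(\mathbb A^1,\cF_{\mathcal P})\to\cF_{\mathcal P,s_i}$ are Frobenius-equivariant maps of perfect $\cR[1/\ell]$-complexes, and they commute with specialisation of the coefficients. By (G1), they are quasi-isomorphisms at each closed point of the open subset of $\Spec\cR[1/\ell]$ where $\rho^u$ is absolutely irreducible. As $\cR[1/\ell]$ is Jacobson, they are quasi-isomorphisms on this whole subset, which contains $\Spec S[1/\ell]$. Hence $\tau(\cF_{\mathcal P,s_1})=\tau(\cF_{\mathcal P,s_2})$.
\end{proof}

\subsection{Periodic points of Frobenius}

From now on, $\cO$ is the ring of integers of a finite extension of $\Q_\ell$. For an automorphism $\psi$ of a ring, let $I_\psi$ be the ideal generated by all $\psi(a)-a$.

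\begin{lemma}\label{uniform}
Let $A$ be a complete noetherian local domain, flat over $\cO$ and with the same residue field. There is a non-zero $c\in A$ which kills the $\ell$-power torsion of $A/I_\psi$ for every $\cO$-automorphism $\psi$ such that $A/I_\psi$ is finite over $\cO$.
\end{lemma}
\begin{proof}
The ring $A$ is finite and generically \'etale over some $A_0=\cO[[x_1,\dots,x_d]]$. For $i\le d$, the local cohomology $H^i_\m(A)$ is Matlis dual to the finite torsion module $\Ext_{A_0}^{d+1-i}(A,A_0)$. So some $c_0\neq0$ kills all these groups.

Put $A^e=A\hat\otimes_\cO A$. At the generic point of the diagonal, $A^e$ is \'etale over $A_0\hat\otimes_\cO A_0$, and so is regular of dimension $d$. Take a resolution $L_\bullet\to A$ by finite free $A^e$-modules. Its $d$th syzygy is free at that point. Hence there is $u\in A^e$, with non-zero image $\bar u\in A$, such that multiplication by $u$ on this syzygy factors through a free module. It follows that $u$ kills $\Tor_i^{A^e}(A,-)$ for $i>d$.

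Let $G_\bullet=L_\bullet\otimes_{A^e}A$, the tensor product being taken along $(1,\psi)$. Then $H_0(G)=A/I_\psi$, and each $H_j(G)$ is a finite $A/I_\psi$-module, so has dimension at most $1$. The spectral sequence with terms $H^i_\m(H_jG)$ has only two columns, which gives a surjection
\[
H^0_\m(G)\twoheadrightarrow H^0_\m(A/I_\psi).
\]
The target is the $\ell$-power torsion of $A/I_\psi$.

The other spectral sequence filters $H^0_\m(G)$ by subquotients of the groups
\[
H_i\big(G\otimes_AH^i_\m(A)\big)=\Tor_i^{A^e}\big(A,H^i_\m(A)\big),\qquad 0\le i\le d+1.
\]
These are killed by $c_0$ for $i\le d$, and by $(1,\psi)(u)$ for $i=d+1$. Since $(1,\psi)(u)\equiv\bar u$ modulo $I_\psi$, we may take $c=c_0^{d+1}\bar u$.
\end{proof}

Now let $k=\bar\F_p$. Take finitely many connected normal varieties $X_i$, with admissible quotients $\Gamma_i$ and semisimple representations $\bar V_i$ of $\Gamma_i$ over the residue field of $\cO$. We recall the theory of determinants \cite[\S\S2--3]{Che}. Over an algebraically closed field, determinants correspond bijectively to semisimple representations. The continuous determinants lifting that of $\bar V_i$ are classified by a complete noetherian local ring $\cR_i$, which is topologically generated by coefficients of characteristic polynomials. The universal Cayley--Hamilton quotient of $\cR_i[[\Gamma_i]]$ is a finite $\cR_i$-module, and $\Gamma_i$ maps to it continuously \cite[Proposition 3.6]{WE}.

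Let $\cR$ now denote the completed tensor product of the $\cR_i$ over $\cO$. Its $\Lambda$-points are the tuples $(V_i)$ of semisimple representations with these reductions. For suitable $q$, Frobenius induces an automorphism $\phi$ of $\cR$. Its periodic points are the tuples of Weil representations.

\begin{proposition}\label{dense}
Tuples of Weil representations are Zariski dense in every $\phi$-stable closed subset of $\Spec\cR[1/\ell]$.
\end{proposition}
\begin{proof}
Write $I_n=I_{\phi^n}$. We first show that $\cR/I_n$ is finite over $\cO$. If not, $\cR/(I_n,\ell)$ has a one-dimensional integral quotient, and so a local map to some $\F'[[t]]$, with $\F'$ finite, whose image is not in $\F'$. The resulting determinants come from semisimple representations over $\overline{\F'((t))}$. These factor through the Cayley--Hamilton quotients, so they are continuous and defined over a finite extension of $\F'((t))$.

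Each irreducible constituent $\rho$ is fixed by a power $F$ of Frobenius, so $\rho(F\gamma F^{-1})=z\rho(\gamma)z^{-1}$ for some $z$. After a further finite extension, we can take $\det z=1$. Since $z$ normalises the order spanned by the image of $\rho$, it generates a bounded group. Thus $\rho$ extends continuously to the arithmetic fundamental group. By Theorem \ref{dejong} it has finite image, so its characteristic polynomials are constant. This is a contradiction.

Next we show that $(\cR/I_n)[1/\ell]$ is reduced, that is, has no non-zero tangent vectors. A tangent vector gives $\phi^n$-invariant determinants over $\Lambda[\epsilon]/\epsilon^2$, and is determined by their traces $T+\epsilon T'$. The span of $\Gamma_i$ in the corresponding Cayley--Hamilton algebra is a Weil path algebra $B$, and $T'$ is a Frobenius-invariant linear form on $B$. By Proposition \ref{weil}, $\rad B$ has negative weights, so $T'$ vanishes on it. Traces of idempotents are integers, so $T'$ also vanishes on idempotents. These span a Wedderburn complement of $\rad B$, so $T'=0$.

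After replacing $\phi$ by a power, we may assume that the closed subset is $\Spec A[1/\ell]$, for a $\phi$-stable integral quotient $A$ of $\cR$ which is flat over $\cO$. Let $a\in A$ vanish at all periodic points. Each $(A/I_nA)[1/\ell]$ is a product of fields, so $a$ is $\ell$-power torsion in $A/I_nA$. By Lemma \ref{uniform}, $ca\in I_nA$ for all $n$. But $\phi$ has finite order on each finite ring $A/\m^j$, so $\bigcap_nI_nA=0$. Hence $a=0$.
\end{proof}

\subsection{Transfer}

Let $k$ be arbitrary again. A \emph{configuration} consists of finitely many connected normal varieties $X_i$, with admissible quotients $\Gamma_i$ and integers $m_i\ge1$, together with finitely many auxiliary connected normal varieties with maps to some of the $X_i$, and finitely many marked points. For a tuple $(V_i)$ of semisimple representations of the $\Gamma_i$, put $B_i=E_{V_i,m_i}$. The \emph{linear data} of the tuple are:
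\begin{itemize}
\item the spaces $B_i(a,b)$ at marked points, with their compositions;
\item the spans of the paths between marked points of the auxiliary varieties, in finitely many prescribed sums of tensor products of the $B_i$;
\item the local monodromies of the auxiliary curves.
\end{itemize}

\begin{definition}
A \emph{test} is a property of linear data which is invariant under isomorphism, is independent of the choices of local monodromies, and in each dimension is given by a first-order formula of the language of fields in the structure constants.
\end{definition}

By Chevalley's theorem, a test is a constructible condition on the structure constants. Radicals, raising elements and the $N_j$ are first-order definable. So is $W^\cC_w$ for a finite set $\cC$ of auxiliary curves, since it is generated as an ideal by products of at most $|w|$ of the elements listed in Definition \ref{defW}. All of these may therefore occur in tests.

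\begin{proposition}\label{transfer}
If $k=\bar\F_p$, a test satisfied by all tuples of Weil representations is satisfied by all tuples.
\end{proposition}
\begin{proof}
Fix the reductions $\bar V_i$, and let $\Sigma\subset\Spec\cR[1/\ell]$ be the set of closed points where the test fails. Frobenius acts compatibly on all the fundamental groupoids and permutes inertia groups, so $\Sigma$ is $\phi$-stable. If $\Sigma$ is constructible and non-empty, it contains a dense open subset of the closed points of its closure, contradicting Proposition \ref{dense}. By noetherian induction, it therefore suffices to show that $\Sigma$ is constructible on a dense open subset of $\Spec A[1/\ell]$, for each $\cO$-flat integral quotient $A$ of $\cR$.

Fix $i$. Let $T:A[[\Gamma_i]]\to A$ be the trace, and let $\cJ$ be the kernel of the form $T(bb')$. This form has finite rank, because its rank is at most $(\dim \bar V_i)^2$ at every $\Lambda$-point. Choose $\gamma_1,\dots,\gamma_r\in\Gamma_i$ with $\delta=\det T(\gamma_a\gamma_b)\neq0$ and $r$ maximal. Then $b\mapsto(T(b\gamma_a))_a$ embeds $A[[\Gamma_i]]/\cJ$ in $A^r$, and this is an isomorphism after inverting $\delta$. At a point $(V_i)$ with $\delta\ne0$, the trace form on the fibre of $A[[\Gamma_i]]/\cJ$ is non-degenerate, so this fibre is $B_{V_i}$.

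At such a point, the image of $\cJ$ spans the image of $J_{V_i}$ in each path algebra factoring through $\Gamma_i$ and mapping onto $B_{V_i}$. Hence $B_i$ is the fibre of $A[[\Gamma_i]]/\cJ^{m_i}$, which is a finite $A$-module by Lemma \ref{finite}.

Choose paths to the marked points. The spans of paths are then given by submodules of finite $A$-modules. After inverting an element of $A$, all these modules are free and all the submodules are summands. Each $N$ is a multiple of the logarithm of the unipotent part of a fixed element of inertia. So the test is a first-order condition on finitely many regular functions, and is constructible.
\end{proof}

\begin{lemma}\label{special}
Every configuration over $k$ specialises to one over some $\bar\F_p$, with $p\ne\ell$, which has the same groups $\Gamma_i$, the same images of auxiliary fundamental groups in them, and isomorphic linear data for each tuple. Any further finite diagram of varieties can be specialised with it, retaining smoothness, properness, surjectivity and normal crossings stratifications.
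\end{lemma}
\begin{proof}
For each auxiliary $Y$, choose a Galois cover $Y'$ dominating the pullbacks of the covers $X_i'$. Spread everything out over an integral scheme $S$ of finite type over $\Z[1/\ell]$ whose function field lies in $k$. After shrinking $S$, the geometric fibres have the stated properties and are connected and normal where required. By \cite[Th.\ finitude, 1.9]{SGA4h}, we may also assume that the higher direct images of $\F_\ell$ on $S$ from each cover are lisse and commute with base change.

Let $\tilde S$ be a strict henselisation at a closed point, and lift $\Spec k\to S$ to $\tilde S$. For each cover, the two geometric fibres map to the total space over $\tilde S$ by isomorphisms on $H^*(-,\F_\ell)$. The induced maps of pro-$\ell$ fundamental groups are thus bijective on $H^1$ and injective on $H^2$, and so are isomorphisms. This identifies the admissible quotients, compatibly with all the maps. Marked points give sections over the simply connected $\tilde S$, so path torsors are identified too. Finally, we may assume that the covers of the curves have smooth relative compactifications whose boundaries are disjoint sections. Their pro-$\ell$ inertia groups then correspond by Abhyankar's lemma \cite[XIII]{SGA1}.
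\end{proof}

\section{Structure of the fundamental group}\label{struct}

\subsection{Weight decompositions}

A \emph{grading} of a pro-finite-dimensional vector space will mean the product decomposition dual to a grading of its continuous dual.

\begin{theorem}\label{main}
Let $k$ be algebraically closed, and $\ell$ any prime invertible in $k$. For all connected normal varieties $X$ over $k$ simultaneously, there are gradings
\[
E(X)(a,b)=\prod_{w\le0}E(X)(a,b)_w ,
\]
defined over $\Q_\ell$, with the following properties.
\begin{enumerate}
\item They are compatible with composition, with coproducts, and with all morphisms of varieties.
\item They split the weight filtration $W$ of Definition \ref{defW}.
\item The ideal $W_{-1}E(X)$ is the radical of $E(X)$.
\item If $k=\bar\F_p$, they induce the Frobenius grading on every Weil path algebra.
\end{enumerate}
In particular, $\Gm$ acts algebraically on $\varpi_1(X,x)$, functorially in $(X,x)$. The weights of $O(\varpi_1(X,x))$ are non-negative, and the part of weight $0$ is the coordinate ring of the reductive quotient.
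\end{theorem}
\begin{proof}
Consider the algebras $B=E_{V,m}$, for all $X$ up to isomorphism, all semisimple $V$ defined over $\Q_\ell$, and all $m$. Given $B$ and finitely many values of $w$, we can choose a finite set $\cC$ of curves with $W^\cC_wB=W_wB$ for those $w$, since $B$ is finite-dimensional. We always include in $\cC$ a curve whose fundamental group surjects onto the admissible quotient in use. Proposition \ref{weil} then applies to all Weil representations of that quotient, after specialisation.

The equality $W_{-1}^\cC B=\rad B$ is a test, and it holds for Weil representations. By Lemma \ref{special} and Proposition \ref{transfer}, it always holds. This proves (3). The elements generating $W$ lie in the nilpotent ideal $\rad B$ and have bounded degrees, so $W_wB=0$ for $w\ll0$.

We now look for the operators $\theta$ which multiply the part of weight $w$ by $w$. Take one unknown linear endomorphism $\theta$ of each $B(a,b)$, and impose the following conditions.
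\begin{itemize}
\item[(a)] $\theta(uv)=\theta(u)v+u\theta(v)$ for composable $u,v$.
\item[(b)] $(\theta-w)W_wB\subset W_{w-1}B$ for all $w$.
\item[(c)] Let $f_i:Y\to X_i$, for $i=0,1,2$, be morphisms from a connected normal variety, and let $B_i$ be one of our algebras on $X_i$. For $a,b\in Y$, the span of the elements
\[
(f_0\gamma,\ f_1\gamma\otimes f_2\gamma)\in B_0\oplus(B_1\otimes B_2),
\]
for paths $\gamma$ from $a$ to $b$, is stable under $\theta\oplus(\theta\otimes1+1\otimes\theta)$.
\end{itemize}
These are inhomogeneous linear equations over $\Q_\ell$, each in finitely many scalar unknowns. Such a system is insoluble only if some finite linear combination of its equations reads $0=1$. So it suffices to solve each finite set of instances of (a)--(c) over $\Lambda$.

A finite set of instances involves only a configuration. Replace $W$ by $W^\cC$ as above. Solubility is then a test. For tuples of Weil representations over $\bar\F_p$, the Frobenius gradings give a solution: (a) is clear, (b) is Proposition \ref{weil}, and (c) holds because the span is Frobenius-stable. By Lemma \ref{special} and Proposition \ref{transfer}, the finite set is soluble. Hence the whole system has a solution over $\Q_\ell$.

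By (b), $\theta$ is diagonalisable with non-positive integer eigenvalues, and its eigenspaces split $W$. Apply (c) in the cases where the span is the graph of a map $B_0\to B_1\otimes B_2$. With $X_2$ a point, it shows that $\theta$ commutes with transition maps and with morphisms of varieties. With all $f_i$ the identity, it shows that $\theta$ is a coderivation. Passing to the limit gives (1) and (2).

Finally, let $k=\bar\F_p$. The Frobenius endomorphism of $X$ is a $k$-morphism, and it acts on paths between rational points as $F^{-1}$. So $\theta$ commutes with $F$. On a Weil algebra $E_{V,m}$, the only $F$-stable splitting of $W=W^F$ is the Frobenius grading. This gives (4).
\end{proof}

The grading involves a choice, but the filtration does not. By (2), any two choices differ by a unique natural automorphism inducing the identity on $\gr^W$.

\begin{corollary}
For pointed connected normal varieties, there is a Levi decomposition
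\[
\varpi_1(X,x)=\mathrm{R_u}(\varpi_1(X,x))\rtimes\varpi_1(X,x)^{\mathrm{red}}
\]
which is functorial in $(X,x)$. Every morphism of such varieties is strict for $W$, and pulls semisimple local systems back to semisimple local systems.
\end{corollary}
\begin{proof}
Projection of $O(\varpi_1)$ onto weight $0$ is a natural map of Hopf algebras, and gives the section. Graded maps are strict. By (3), morphisms send radicals into radicals, which gives the last statement.
\end{proof}

We turn to arbitrary varieties. Let $n:\tilde X\to X$ be the normalisation. We write $E(\tilde X)$ for the collection of the algebras attached to the components of $\tilde X$.

\begin{definition}
For a connected variety $X$, consider the local systems all of whose irreducible subquotients have semisimple pullback to $\tilde X$. They form a Tannakian subcategory. Let $\spi(X,x)$ and ${}^sE(X)$ be the corresponding quotients of $\varpi_1(X,x)$ and $E(X)$.
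\end{definition}

\begin{theorem}\label{singular}
The gradings of Theorem \ref{main} extend uniquely to non-positive gradings of ${}^sE(X)$, for all connected varieties $X$, which are compatible with composition, coproducts and morphisms.

Conversely, suppose that a quotient of $E(X)$ has a non-positive multiplicative grading for which the maps from $E(\tilde X)$ are homogeneous. Then it is a quotient of ${}^sE(X)$. In particular, if $k=\bar\F_p$, there is a surjection $\spi(X,x)\to\Wpi(X,x)$ respecting weights.
\end{theorem}
\begin{proof}
Finite \'etale covers satisfy effective descent along finite surjections \cite[IX, 4.7]{SGA1}. In particular, if $Y\to X$ is a finite surjection, then the paths in $Y$ topologically generate the fundamental groupoid of $X$. This gives uniqueness.

For a local system $\bV$ on a normal variety, define $\bV^\theta$ to have stalks $\bV_a\otimes\Lambda[\epsilon]/\epsilon^2$, with a path $\gamma$ acting as $\gamma+\epsilon\theta(\gamma)$. This construction commutes with pullback.

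Now let $\bV$ be a local system on $X$. The two pullbacks of $(n^*\bV)^\theta$ to $Z=\tilde X\times_X\tilde X$ have the same stalks. This identification commutes with paths in the normalisation of $Z$, hence with all paths in $Z$. It is therefore a descent datum. Choose a lattice $L\subset\bV$ and a lattice $L'\subset(n^*\bV)^\theta$ mapping onto $n^*L$. Since $Z$ has finitely many components, $L'+\epsilon\ell^{-r}n^*L$ is preserved by the descent datum for large $r$. So $(n^*\bV)^\theta$ descends to $X$.

The coefficient of $\epsilon$ in the action of paths now defines a continuous derivation $\theta$ of $E(X)$, compatible with that of $E(\tilde X)$. Checking on paths in $\tilde X$ shows that it is a coderivation defined over $\Q_\ell$. For a morphism $Y\to X$, checking on paths in the normalisation of $\tilde Y\times_X\tilde X$ shows that it is functorial.

The radical of $E(\tilde X)$ is the image of $\theta$. So $n^*V$ is semisimple if and only if $\theta(E(X))$ kills $V$. This condition is preserved by pullback, so ${}^sE$ is a functor. For a semisimple $V$ satisfying it, $\theta$ preserves $J_V$ and hence acts on $E_{V,m}$. This algebra is spanned by products of homogeneous elements of $E(\tilde X)$. Thus $\theta$ is diagonalisable on it, with non-positive integer eigenvalues. This gives the gradings.

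For the converse, the negative part of such a quotient is a topologically nilpotent ideal, so it kills every irreducible representation $V$. Then the radical of $E(\tilde X)$ kills $V$, and $n^*V$ is semisimple. This applies to a Weil path algebra with its Frobenius grading, by Theorem \ref{main}(4), because the algebra is generated by the image of $E(\tilde X)$.
\end{proof}

\begin{example}
Let $X$ consist of two elliptic curves meeting at a point, so that $\pi_1(X)$ is a profinite free product. Map the two factors onto the upper and lower unipotent subgroups of $\SL_2(\Z_\ell)$. The resulting local system is irreducible, but its pullback to $\tilde X$ is not semisimple. So $\spi\neq\varpi_1$, and normality cannot be replaced by properness in Theorem \ref{main}.
\end{example}

\subsection{Generators and relations}

Let $X$ be connected and normal, and work over $\Lambda$. Let $R$ be any quotient of $\varpi_1(X,x)^{\mathrm{red}}$, and let $G$ be the Malcev completion relative to $R$. Thus $O(G)$ is the union of the duals of the $E_{V,m}$ for representations $V$ of $R$. Taking $R=\varpi_1^{\mathrm{red}}$ gives $G=\varpi_1$.

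By Theorem \ref{main}, $G=\exp(\fu)\rtimes R$, where $\Gm\times R$ acts on the pro-nilpotent Lie algebra $\fu$ with negative weights. By \cite[\S2.1]{Pr1}, the map
\[
\Hom_R(H_i(\fu),V)=H^i(G,V)\longrightarrow H^i(X,V)
\]
is bijective for $i=1$ and injective for $i=2$.

\begin{definition}
For a local system $V$, let $\nu(V)$ be the least $\nu\ge0$ such that $N^{\nu+1}$ kills $V$ at every puncture of every curve in $X$. Thus $\nu(V)<\dim V$.
\end{definition}

Fix an admissible quotient $\Gamma$, defined by a cover $X'$. By \cite{dJ1}, there is a proper hypercovering $X_\bullet\to X$ in which $X_0\to X$ factors through $X'$, and in which, for $a\le2$, $X_a$ is the complement of a strict normal crossings divisor in a smooth proper $\bar X_a$. For each connected stratum of these divisors, choose a curve in $X_a$ with a puncture mapping to that stratum. Let $\mathcal D$ be the resulting finite set of curves in $X$.

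\begin{lemma}\label{upper}
Let $k=\bar\F_p$, and let $P$ be a representation of $\Gamma$ with a Frobenius structure which is pure of weight $0$. If $N^{\nu+1}$ kills $P$ at all punctures of curves in $\mathcal D$, then $H^i(X,P)$ has weights $\le2i+\nu$ for $i\le2$.
\end{lemma}
\begin{proof}
By cohomological descent, it suffices to prove the same bound for each $X_a$ with $a\le2$. There $P$ has pro-$\ell$ monodromy, so it is tame. For $j:X_a\hookrightarrow\bar X_a$, the sheaves $R^bj_*P$ are therefore lisse on the strata. They are mixed \cite[6.1.2]{Del}, so their weights can be read at one point $y$ of each stratum.

Take $y$ to be the image of the chosen puncture. The stalk at $y$ is $H^b(\Z_\ell(1)^r,P)$, where $r$ is the number of branches through $y$. Frobenius acts on it through any lift to the local fundamental group, and we use a local Frobenius of the curve. By (D2), this has weights $\le\nu$ on $P$. Pass to an open subgroup of $\Z_\ell(1)^r$ acting unipotently, and filter $P$ by powers of its augmentation ideal. This shows that the stalk has weights $\leq\nu+2b$. By (D3), $H^{i-b}(\bar X_a,R^bj_*P)$ has weights $\le\nu+i+b\le\nu+2i$.
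\end{proof}

\begin{theorem}\label{bounds}
Let $X$ be a connected normal variety over any algebraically closed field, $V$ an irreducible representation of $R$, and $i\in\{1,2\}$. The weights $w$ of the $V$-isotypic part of $H_i(\fu)$ satisfy
\[
-2i-\nu(V)\le w\le-i .
\]
If $X$ is proper, then $w=-i$.
\end{theorem}
\begin{proof}
The upper bound holds because $\fu$ has negative weights. Put $\nu=\nu(V)$. We must show that $H^i(G,V)$ has no part of weight $w>2i+\nu$, or of weight $w>i$ if $X$ is proper.

The group $H^i(G,V)$ is the direct limit of the groups $\Ext^i_{E_U}(\Lambda,V)$, over representations $U$ of $R$ containing $\Lambda\oplus V$. We may replace $V$ by the left module $B'=E_{V,1}$, which is a sum of copies of $V$. These Ext groups are computed by the reduced bar complex of $E_U$ over its semisimple part of weight $0$. Since $J_U^m$ has weights $\le-m$, the weight $w$ part of that complex depends only on $B=E_{U,m}$ once $m>w$. Moreover $B\cong\gr^WB$ as a graded algebra.

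Choose $\Gamma$ through which $U$ factors. Choose $\cC$ as in the proof of Theorem \ref{main}, so that $W^\cC B=WB$, and choose $\mathcal D$ as above. Consider the following property of a pair $(U,V)$ of semisimple representations of $\Gamma$.
\begin{quote}
If $\Lambda$ and $B'$ are quotients of $B$ as path algebras, and $N^{\nu+1}=0$ in $B'$ at all punctures of curves in $\mathcal D$, then $\Ext^i_{\gr B}(\Lambda,B')$ vanishes in weight $w$, where $\gr$ refers to $W^\cC$.
\end{quote}
This is a test. The first hypothesis says that two spans of paths are graphs, and the conclusion concerns a finite-dimensional complex.

By Lemma \ref{special} and Proposition \ref{transfer}, we may assume that $k=\bar\F_p$ and that $U$ and $V$ are Weil. The finite-dimensional $E_U$-modules form an abelian subcategory of local systems which is closed under extensions. So the Frobenius-equivariant map $\Ext^i_{E_U}(\Lambda,B')\to H^i(X,B')$ is injective for $i\le2$ \cite[3.1.17]{BBD}. By Proposition \ref{weil}, $B'$ is pure of weight $0$, and the grading on the left is by Frobenius weights. The test now holds by Lemma \ref{upper}, or by (D3) if $X$ is proper.
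\end{proof}

Write $L(-)$ for the free pro-nilpotent Lie algebra.

\begin{corollary}\label{pres}
There is a $\Gm\times R$-equivariant presentation
\[
\fu\cong L(H_1(\fu))/(f(H_2(\fu)))
\]
in which the relations of type $V$ have bracket length at most $4+\nu(V)$. So length four suffices whenever inertia acts semisimply on the representations of $R$. If $X$ is proper, the relations are quadratic.
\end{corollary}
\begin{proof}
We argue as in \cite[Theorem 2.10]{Pr1}. Since $\Gm\times R$ is reductive, $\fu\to H_1(\fu)$ has an equivariant section. This gives a surjection $\mathfrak f=L(H_1(\fu))\to\fu$, whose kernel $\mathfrak r$ satisfies $\mathfrak r/[\mathfrak f,\mathfrak r]\cong H_2(\fu)$. Let $f$ be an equivariant section of $\mathfrak r\to H_2(\fu)$. Its image generates $\mathfrak r$. Generators have weights $\le-1$, so a relation of weight $w$ involves only brackets of length at most $-w$. Now apply Theorem \ref{bounds}.
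\end{proof}

\subsection{Examples}

In both examples $R=\SL_2$, with standard representation $H$ and symmetric powers $S^jH$.

\begin{example}\label{sharp}
The lower bounds in Theorem \ref{bounds} are attained for every value of $\nu$. Let $Y$ be a connected modular curve over $\bar\F_p$, of full level $n\geq3$ prime to $p$. Put $X=Y\times\Gm$, and let $H$ be given by the Tate module of the universal elliptic curve. Then $\nu(S^jH)=j$.

The residue map $H^1(Y,S^jH)\to\bigoplus_sH^1(I_s,S^jH)$ is non-zero. For $j>0$ it is surjective, because $H^2_c(Y,S^jH)=0$. For $j=0$ it is non-zero because there are at least two cusps. Normalising $S^jH$ to weight $0$, the target has weight $j+2$ by (D2). So $H^1(G,S^jH)$ contains a class of weight $j+2$. Its product with the generator of $H^1(\Gm,\Lambda)$ is a class of weight $j+4$ in $H^2(G,S^jH)$. This product is non-zero by the K\"unneth formula on $X$.
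\end{example}

\begin{example}\label{five}
There is a smooth variety for which every $R$-equivariant surjection $L(H_1(\fu))\to\fu$ inducing the identity on $H_1$ needs a relation involving brackets of length at least five. Such a variety exists over $\mathbb C$, and over $\bar\F_p$ for almost all $p$.

\begin{proof}
Let $F_2$ be free on $a,b$, and let $\Pi=\mathrm{Aut}^+(F_2)$. This is an extension of $\SL_2(\Z)$ by $F_2$, and is the orbifold fundamental group of $\cM_{1,2}$. Write $\cM_{1,2}=[Y/Q]$, with $Y$ a smooth variety and $Q$ finite. Let $Y'$ be the free locus in a representation of $Q$, chosen so that its complement has codimension at least two. Then $X=(Y\times Y')/Q$ is a smooth complex variety with fundamental group $\Pi$. By the proof of Lemma \ref{special}, almost all its reductions have the same $G$.

Let $\fp\cong L(H)=\prod_dL_d$ be the Malcev Lie algebra of $F_2$. We have
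\[
L_1=H,\qquad L_2=\Lambda,\qquad L_3\cong H,\qquad L_4\cong S^2H.
\]
The action of $\Pi$ on $\fp$ extends to $G$. Since $\fp$ has trivial centre, it embeds in $\fu$. By right exactness of relative completion, $\fu/\fp$ is the corresponding Lie algebra for $\SL_2(\Z)$. That group has no $H^2$ in characteristic zero, and $H^1(\SL_2(\Z),S^jH)$ vanishes unless $j$ is even and positive. So $\fu/\fp$ is free on a product $A$ of such $S^jH$, and $H_1(\fu)=H\oplus A$.

Given an equivariant surjection as in the statement, identify $A$ with its image in $\fu$. Then $\fu=\fp\rtimes L(A)$, so
\[
\fu/(A)=\fp/I,
\]
where $I$ is the closed ideal of $\fp$ generated by $[A,\fp]$. We will show that $0\neq I\subset L_{\geq5}$. On the other hand, if $\fu$ had relations of length at most four, then so would $\fu/(A)$, as a quotient of $L(H)$. Comparing nilpotent quotients of class four would show that those relations vanish. Then $\fu/(A)$ would be free, contradicting $I\neq0$.

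\emph{The inclusion $I\subset L_{\ge5}$.} The element $-1\in R$ acts trivially on $A$, so the derivations $D$ of $\fp$ given by $A$ have only components of even degree. The group $\Pi$ preserves the conjugacy class of $\omega=\log(aba^{-1}b^{-1})$, so $D\omega=[v,\omega]$ for some $v\in\fp$. As $D\omega\in L_{\ge4}$, we have $v\in L_{\geq2}$, and so $D\omega\in L_{\geq5}$. The degree two component of $D$ therefore lies in the kernel of the surjection
\[
\Hom(H,L_3)\cong\Lambda\oplus S^2H\longrightarrow L_4
\]
given by evaluation on $L_2$. This kernel is the trivial representation, which does not occur in $A$. So $A$ raises degrees by at least four.

\emph{The inequality $I\ne0$.} Suppose that $I=0$. Then $\fu$ acts on $\fp$ by inner derivations. Let $\mathcal A$ be the ring of conjugation-invariant formal functions on pairs $(a,b)$ near the identity of $\SL_2$, with maximal ideal $\m$. The group $G$ acts on $\mathcal A$ through the outer automorphisms of $\fp$, hence through $R$. By the invariant theory of pairs in $\mathfrak{sl}_2$,
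\[
\mathcal A=\Lambda[[u,y,z]],\qquad u=\tfrac12\tr\big((\log a)^2\big),\quad y=\tr b-2,\quad z=\tr(b\log a).
\]
The logarithm $\partial$ of the automorphism $(a,b)\mapsto(a,ba)$ satisfies
\[
\partial u=0,\qquad\partial y=z,\qquad\partial z=u(2+y).
\]
Since $R$ is reductive, $\m\to\m/\m^2$ has an equivariant section. So there is $\psi\equiv y\pmod{\m^2}$ with $\partial^3\psi=0$.

Give $y,z,u$ the degrees $0,1,2$. Then $\partial$ is homogeneous, so we may replace $\psi$ by its part of degree $0$, which is a power series in $y$ with $\psi'(0)=1$. Now
\[
\partial^3\psi=\psi'''z^3+\big(3(2+y)\psi''+\psi'\big)uz .
\]
Both coefficients vanish. Differentiating the second gives $\psi''=0$, and then $\psi'=0$. This is a contradiction.
\end{proof}
\end{example}

\begin{remark}
The classes in Example \ref{sharp} are Eisenstein classes. Their weights, and their action on $\fp$, are familiar in Hodge theory \cite{Ha2}. Both examples use only Weil representations. An equivariant presentation of the radical of $\Wpi$ gives one of $\fu$, by killing the generators whose types are not representations of $R$. So the weight bounds used in \cite[Corollary 2.16]{Pr1}, and the equivariant form of its conclusion, need a hypothesis on local monodromy such as the one in Corollary \ref{pres}.

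Theorem \ref{bounds} is optimal for weights. We do not know whether bracket lengths can be bounded by a constant independent of $V$. By Example \ref{five}, such a constant would be at least five.
\end{remark}

\end{document}
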